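# An elementary proof that even polynomial algebras are intrinsically $E_2$-formal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horel proved that an $E_2$-algebra whose cohomology is polynomial on even classes is formal, and that every ring map from its cohomology to that of an even $E_2$-algebra is realizable. We prove this by writing down a resolution of the polynomial ring: the universal solution of the equation $dw=w\{w\}$. That it is a resolution is checked by pairing off basis elements. The proof works over any commutative ring and needs no finiteness hypothesis.

## 1. Introduction

Let $k$ be a commutative ring. Complexes are $\mathbb Z$-graded, differentials have degree $+1$, and algebras are unital. Let $P=k[x_i: i\in J]$ be a polynomial algebra on any set of generators of even degrees.

**Theorem 1.** *Let $A$ and $B$ be dg $E_2$-algebras over $k$. Suppose that $H^*(A)\cong P$ as graded algebras and that $H^*(B)$ is concentrated in even degrees.*

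1. *Every map of graded $k$-algebras $f\colon H^*(A)\to H^*(B)$ is induced by a map $A\to B$ in the homotopy category of $E_2$-algebras.*
2. *$A$ is quasi-isomorphic to $P$ as an $E_2$-algebra, and hence to every $E_2$-algebra with cohomology ring $P$.*

### Previous proofs

For $k=\mathbb F_p$, with $J$ finite and $B$ of finite type, this is the main theorem of Horel [H, Theorem 3.5]. Part (2) was known for one variable [BM, Theorem 2.1], and there is a similar result for $E_3$-algebras [D, Lemma 2.1.10]. Horel uses Cohen's computation of the homology of free $E_2$-algebras, the Johnson–Noel obstruction spectral sequence, and two base changes in Quillen cohomology.

The shortest route I know in the literature uses the fact that polynomial algebras have $E_2$-cell structures with only even cells, so that maps into even algebras are unobstructed. For one variable, see Lurie [L, §5.4] and Ausoni–Bayındır–Moulinos [ABM, Proposition 3.11]. For several variables, see Rognes–Sagave–Schlichtkrull [RSS, Proposition 4.6 and Corollary 4.8] and Wagner [W, Lemma B.1]. Shearing extends this to arbitrary even degrees [Be, Remark 4.0.3].

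Those results hold over the sphere spectrum, which we do not treat. Their difficulty lies in the existence of the even cell structure. This is deduced either from $E_2$-Koszul duality, or from the theory of minimal cell structures together with the identification of derived $E_2$-indecomposables with the double bar construction [GKRW, §§11 and 13].

### What is new

We replace that existence theory by a formula and a direct verification. We model $E_2$-algebras by algebras with a product and brace operations $a\{b_1,\dots,b_q\}$, recalled in §2.

Greek letters denote finitely supported multi-indices $J\to\mathbb N$. We write $|\alpha|=\sum_i\alpha_i$, and $\varepsilon_i$ for the $i$-th unit vector.

**Theorem 2.** *Let $U$ be the free brace algebra on generators $w_\alpha$, for $\alpha\neq0$, of even degree $\deg(x^\alpha)-2|\alpha|+2$. The formula*
$$dw_\alpha=\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\neq 0}}w_\beta\{w_\gamma\}\tag{1}$$
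*defines a differential on $U$. The map $\pi\colon U\to P$ sending $w_{\varepsilon_i}$ to $x_i$ and the other generators to $0$ is a quasi-isomorphism.*

Theorem 1 follows in a few lines (§3), and Theorem 2 is proved in §4. The argument uses no homology operations, Quillen cohomology, $E_2$-indecomposables, minimal models or Koszul duality theorem. Its outside inputs are the three classical facts (F1)–(F3) below: the choice of model, the product on the bar construction, and Tor of a polynomial ring. Because $U$ is functorial, it also gives a short proof of Horel's theorem on diagrams (§5).

**Sources of the ideas.** Equation (1) is Gerstenhaber's deformation equation [G], studied in brace algebras by Kadeishvili [K]. Generators with similar differentials occur in Saneblidze's Hirsch resolutions [S]. The algebra $U$ can be viewed as a value of the left adjoint of the bar construction. Young [Y] compares that adjoint with the cobar construction, but we do not use his comparison. The last step of §4 is the Cartan–Moore method of comparing acyclic constructions.

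## 2. Brace algebras

Let $\mathcal S_2$ be the sequence operad of McClure and Smith [MS, §§2–3]. The module $\mathcal S_2(r)$ is free on the words in the letters $1,\dots,r$ such that every letter occurs, adjacent letters differ, and there is no subsequence $a,b,a,b$ with $a\ne b$. Up to sign, $\Sigma_r$ acts by renaming letters, and composition at a letter that occurs only once is substitution of words.

A *brace algebra*, also called a homotopy Gerstenhaber algebra, is an $\mathcal S_2$-algebra. The empty word gives the unit and the word $12$ gives an associative product. The word $1\,2\,1\,3\,1\cdots(q+1)\,1$ gives, up to sign, the brace $a\{b_1,\dots,b_q\}$, an operation of degree $-q$. We put $a\{\}=a$. A commutative algebra such as $P$ is a brace algebra whose braces vanish for $q\geq1$.

**(F1)** The operad $\mathcal S_2$ is quasi-isomorphic to the chains on the little squares operad [MS, Theorem 3.5]. Both operads are $\Sigma$-cofibrant, so their homotopy categories of algebras are equivalent, compatibly with cohomology rings [F, Theorem 12.5.A].

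We may therefore take "$E_2$-algebra" to mean "brace algebra".

Let $R$ be an augmented brace algebra. Its bar construction $\operatorname{Bar}R$ is spanned by tensors $[a_1|\cdots|a_q]$ of *length* $q\ge 0$ and degree $\sum_j(\deg a_j-1)$, with entries in the augmentation ideal. The differential is the signed sum of all ways to apply $d$ to one entry or to multiply two adjacent entries. In particular, $d[a]=-[da]$.

**(F2)** (Gerstenhaber–Voronov [GV]; see also [Y, §1].) The complex $\operatorname{Bar}R$ is naturally an associative dg algebra with unit $[\,]$. Its product $*$ satisfies
$$[a]*[b_1|\cdots|b_q]=\sum_{0\le i\le j\le q}\pm\,[b_1|\cdots|b_i|\,a\{b_{i+1},\dots,b_j\}\,|b_{j+1}|\cdots|b_q].\tag{2}$$
When the braces vanish, $*$ is the shuffle product.

We normalize the braces so that the sign in (2) is the Koszul sign for moving $[a]$ past $[b_1|\cdots|b_i]$. This sign will matter only in the following case:
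$$[a]*[b]=[a|b]-[b|a]+[a\{b\}]\qquad\text{for $a,b$ of even degree.}\tag{3}$$

**(F3)** The elements $[x_i]$ generate an exterior subalgebra $\Lambda\subset\operatorname{Bar}P$, and the inclusion is a quasi-isomorphism. This is the textbook computation $\operatorname{Tor}^P(k,k)=\Lambda$ [M, VII.2 and X.12].

We also need a normal form in free brace algebras. The group $\Sigma_r$ permutes the words of $\mathcal S_2(r)$ freely. So a free brace algebra has a basis indexed by words up to renaming, with each letter labelled by a generator. Different letters may carry the same label. We call the basis elements other than $1$ *monomials*, and we ignore their signs.

**Lemma 3.** *Every monomial is uniquely of the form $w\{u_1,\dots,u_q\}\,v$, where $w$ is a generator, $q\geq0$, the $u_j$ are monomials, and $v$ is a monomial or $1$. Every such expression is a monomial.*

*Proof.* Cut the word at all occurrences of its first letter $a$. This writes it uniquely as $a\,u_1\,a\cdots u_q\,a\,v$, with each $u_j$ nonempty. No letter $b$ occurs in two of the pieces $u_1,\dots,u_q,v$, since that would give a subsequence $a,b,a,b$. So the monomial is $w\{u_1,\dots,u_q\}v$, where $w$ is the label of $a$. Conversely, allowed words on disjoint alphabets, assembled in this way with a new letter $a$, form an allowed word. ∎

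Call a monomial *prime* if $v=1$. Every other monomial is uniquely a prime times a monomial.

## 3. Theorem 2 implies Theorem 1

Let $B$ have even cohomology, and choose classes $b_i\in H^{\deg x_i}(B)$. We define a map of brace algebras $\varphi_B\colon U\to B$ on the generators $w_\alpha$, by induction on $|\alpha|$.

Send $w_{\varepsilon_i}$ to a cocycle representing $b_i$. For $|\alpha|\ge2$, the element $dw_\alpha$ is a cocycle of odd degree involving only earlier generators. Its image in $B$ is therefore a coboundary. Send $w_\alpha$ to any element whose differential is this image.

Identify $H^*(A)$ with $P$. Apply the construction to $A$ with the classes $x_i$, and to $B$ with the classes $f(x_i)$. This gives maps
$$A\xleftarrow{\ \varphi_A\ }U\xrightarrow{\ \varphi_B\ }B .$$
By Theorem 2, $H^*(U)$ is the polynomial algebra on the classes of the $w_{\varepsilon_i}$. Hence $\varphi_A$ is a quasi-isomorphism, and $\varphi_B\varphi_A^{-1}$ induces $f$. This proves (1). The quasi-isomorphisms $A\leftarrow U\to P$ prove (2). ∎

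## 4. Proof of Theorem 2

Give $w_\alpha$ and $x^\alpha$ *weight* $\alpha$. Weights add under all operations and are preserved by $d$ and $\pi$. The weight components $U_\mu$ and $P_\mu$ are free $k$-modules of finite rank. Both algebras are augmented by projection onto $U_0=P_0=k$.

### Step 1. The differential squares to zero

Adjoin the generators in order of increasing $|\alpha|$. We must check that the right side $c_\alpha$ of (1) is a cocycle in the dg brace algebra on the earlier generators.

Work in the bar construction of that algebra, and put $t_\beta=[w_\beta]$, an element of odd degree. In the sums of this step all indices are nonzero. By (3),
$$[c_\alpha]=\sum_{\beta+\gamma=\alpha}t_\beta*t_\gamma,$$
because the terms of length two cancel. For the same reason, each generator $w_\delta$ already adjoined satisfies
$$dt_\delta+\sum_{\beta+\gamma=\delta}t_\beta*t_\gamma=0.\tag{4}$$
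The Leibniz rule and associativity give
$$d[c_\alpha]=\sum_{\beta+\gamma+\delta=\alpha}\bigl(-(t_\beta*t_\gamma)*t_\delta+t_\beta*(t_\gamma*t_\delta)\bigr)=0 .$$
So $dc_\alpha=0$. Thus $U$ is a dg brace algebra, and (4) holds for every $\delta\ne0$. The map $\pi$ is a chain map because the braces of $P$ vanish.

### Step 2. Two auxiliary complexes

Let $R$ be $U$ or $P$. In $\operatorname{Bar}P$, let $t_\gamma$ denote $[\pi w_\gamma]$, so that (4) holds there too. Take symbols $e_\alpha$ of weight $\alpha$ and degree $\deg(x^\alpha)-2|\alpha|$, now including $\alpha=0$. Define
$$K(R)=\bigoplus_{\alpha}e_\alpha\operatorname{Bar}R,\qquad D(e_\alpha z)=e_\alpha\,dz+\sum_{0\neq\gamma\le\alpha}e_{\alpha-\gamma}\,(t_\gamma*z).$$
Equation (4) and the Leibniz rule give $D^2=0$. The differential $D$ preserves weight, and $\pi$ induces a chain map $K(U)\to K(P)$.

Fix a weight $\mu\neq0$. We show that both complexes are acyclic in weight $\mu$, and then compare them.

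### Step 3. The complex $K(P)_\mu$ is acyclic

In $\operatorname{Bar}P$ we have $t_{\varepsilon_i}=[x_i]$, and all other $t_\gamma$ vanish. So $\bigoplus_\alpha e_\alpha\Lambda$ is a subcomplex of $K(P)$. Its inclusion is a quasi-isomorphism, by (F3) and the filtration by $|\alpha|$, which is finite in each weight.

In weight $\mu$, this subcomplex is the exterior algebra on those $[x_i]$ with $\mu_i>0$. Its differential is left multiplication by their sum. This is acyclic.

### Step 4. The complex $K(U)_\mu$ is acyclic

This complex has a finite basis of elements $e_\alpha[u_1|\cdots|u_q]$, where the $u_j$ are monomials. Pair them off by the rule $\xi\mapsto\xi'$ given by
$$\begin{aligned}
\text{(a)}\quad& e_\alpha[u_1|\cdots|u_q]&&\longmapsto\quad e_0[\,w_\alpha\{u_1,\dots,u_q\}\,]&&(\alpha\ne0,\ q\geq0),\\
\text{(b)}\quad& e_0[u_1|u_2|\cdots|u_q]&&\longmapsto\quad e_0[u_1u_2|u_3|\cdots|u_q]&&(u_1\text{ prime},\ q\ge2).
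\end{aligned}$$
By Lemma 3, the right side of (a) runs once through the elements $e_0[u]$ with $u$ prime. The right side of (b) runs once through the elements $e_0[u|\cdots]$ with $u$ not prime. Since $e_0[\,]$ has weight $0$, every basis element of weight $\mu$ occurs exactly once in this table.

Let $X$ be the span of the left sides. We claim that, for each left side $\xi$,
$$D\xi\equiv\pm\,\xi'+(\text{terms of greater length than }\xi')\pmod X.\tag{5}$$

In case (a), all terms $e_\beta z$ with $\beta\neq0$ lie in $X$. What remains of $D\xi$ is $e_0\bigl([w_\alpha]*[u_1|\cdots|u_q]\bigr)$. By (2), this is $\xi'$ plus terms of length at least two.

In case (b), $D$ is the bar differential. Multiplying the first two entries gives $\pm\xi'$. Multiplying two later entries gives an element of $X$. Applying $d$ to an entry gives terms of length $q$, whereas $\xi'$ has length $q-1$. This proves (5).

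By (5), the map $X\to K(U)_\mu/X$ induced by $D$ has a triangular matrix with diagonal entries $\pm1$. So it is bijective. Let $z\in K(U)_\mu$ be a cocycle. By surjectivity, there is $y\in X$ with $z-Dy\in X$. This element is a cocycle in $X$, so it vanishes by injectivity. Thus $z=Dy$.

### Step 5. Comparison

We prove by induction on $|\mu|$ that $\pi\colon U_\mu\to P_\mu$ is a quasi-isomorphism. This is clear for $\mu=0$, so let $\mu\ne0$.

The elements $e_0[a]$ with $a\in R_\mu$ form a subcomplex of $K(R)_\mu$, which is a shifted copy of $R_\mu$. Define $Q(R)$ by the exact sequence
$$0\to e_0[R_\mu]\to K(R)_\mu\to Q(R)\to0.\tag{6}$$

Filter $Q(R)$ by giving $e_\alpha[a_1|\cdots|a_q]$ filtration $2|\alpha|+q$. Multiplying two entries lowers this number. So does each term involving a $t_\gamma$, since it lowers $|\alpha|$ and raises $q$ by at most one. The associated graded complex is therefore a direct sum of shifted tensor products
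$$R_{\nu_1}\otimes\cdots\otimes R_{\nu_q},\qquad\text{with all }|\nu_j|<|\mu| .$$

By induction, $\pi$ is a quasi-isomorphism on each factor. The factors are bounded complexes of free modules, so $\pi$ is also a quasi-isomorphism on the tensor products. The filtration is finite, so $Q(U)\to Q(P)$ is a quasi-isomorphism.

The middle term of (6) is acyclic for both $R=U$ and $R=P$. The long exact sequences now show that $U_\mu\to P_\mu$ is a quasi-isomorphism. ∎

This completes the proofs of Theorems 2 and 1.

## 5. Complement: diagrams

The same resolution gives Horel's extension to diagrams [H, Theorem 4.4]. Nothing above depends on this section.

**Theorem 4.** *Let $k$ be a field, $I$ a small category, and $V$ an $I$-diagram of evenly graded vector spaces. Let $A$ be an $I$-diagram of $E_2$-algebras such that $H=H^*(A)$ is naturally isomorphic to $\operatorname{Sym}V$ as an algebra. Suppose that $H$ is injective as a diagram of graded vector spaces. Then $A$ and $\operatorname{Sym}V$ are connected by natural quasi-isomorphisms of $E_2$-algebras.*

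*Proof.* The change of operad in (F1) is functorial, so we again use brace algebras. Write $F$ for the free brace algebra functor. We use two standard consequences of the semi-model structure on brace algebras [F, Theorem 12.3.A]:

- Cofibrant replacements can be chosen functorially.
- If $R$ is cofibrant and $j\colon M\to M'$ is an injective quasi-isomorphism of complexes, then the pushout of $F(j)$ along any map $F(M)\to R$ is a quasi-isomorphism $R\to R'$ with $R'$ cofibrant.

*The resolution is functorial in $V$.* Identify the span $W_m$ of the $w_\alpha$ with $|\alpha|=m$ with a shift of $(V^{\otimes m})^{\Sigma_m}$. Here $w_\alpha$ corresponds to the sum of the distinct orderings of the factors of $x^\alpha$. Formula (1) is then deconcatenation followed by the brace, which is independent of the basis. So we have a natural quasi-isomorphism $U(V)\to\operatorname{Sym}V$.

*Enlarging the target.* Let $A_0\to A$ be an objectwise cofibrant replacement. We construct quasi-isomorphisms $A_0\to A_1\to\cdots$ of objectwise cofibrant diagrams.

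By injectivity, the inclusion $H\subset A_{m-1}/dA_{m-1}$ has a natural retraction. This gives a chain map $r\colon A_{m-1}\to H$ inducing the identity on cohomology. Let $C_m$ be the cone on the identity of $A_{m-1}$, with its natural contraction $h$. Then
$$j=(r,\text{inclusion})\colon A_{m-1}\to H\oplus C_m$$
is an injective quasi-isomorphism. Let $A_m$ be the pushout of $F(j)$ along $F(A_{m-1})\to A_{m-1}$. The quasi-isomorphism $A_{m-1}\to A_m$ factors as $g_mj$ for a natural chain map $g_m\colon H\oplus C_m\to A_m$.

*The map.* We repeat §3, defining $\varphi$ on $W_m$ with values in $A_m$. On $W_1=V\subset H$, take $\varphi=g_1$. For $m\ge2$, the map $j\varphi d\colon W_m\to H\oplus C_m$ takes values in odd cocycles. Since $H$ is even, these lie in $C_m$. Put $\varphi=g_mhj\varphi d$ on $W_m$. This is natural and satisfies $d\varphi=\varphi d$.

We obtain natural maps
$$\operatorname{Sym}V\longleftarrow U(V)\xrightarrow{\ \varphi\ }\operatorname{colim}_m A_m\longleftarrow A_0\longrightarrow A .$$
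The map $\varphi$ is a quasi-isomorphism by Theorem 2, as in §3. The other three are already known to be quasi-isomorphisms. ∎
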